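\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathrm{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title[Roadmaps of nearly optimal degree]
{Roadmaps of nearly optimal degree for general algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z\subset\R^k$ be the zero set of a polynomial of degree at most
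$d\ge2$ over a real closed field $\R$. We prove that $Z$ has a roadmap
lying on an algebraic curve of degree $2^{O(k^2)}d^{k-1}\log^2d$. No
smoothness, boundedness or genericity is assumed. The roadmap can be
made to contain $\delta$ given points of $Z$ by adding
$2^{O(k^2)}\delta^{1-1/k}$ to the degree. Both exponents, $k-1$ and
$1-1/k$, are optimal. The exponent of $d$ is $O(k\sqrt k)$ for the baby
step-giant step roadmap and $O(k\log k)$ for the divide and conquer
roadmaps. The proof uses a fixed point theorem. It bounds the degree of
the roadmap, and not the time needed to find it.
\end{abstract}

\maketitle

\section{Introduction}

Connectivity questions about a semi-algebraic (s-a) subset of $\R^k$,
where $\R$ is a real closed field, are usually answered by passing to a
\emph{roadmap}. This is a subset of dimension at most one which is
connected inside each connected component. The degree of the roadmap
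measures the size of what a roadmap algorithm has to write down, and it
controls the paths that one obtains from it.

Roadmaps go back to Canny \cite{Canny}. For an algebraic set defined by
a polynomial of degree $d$, his recursive construction, in the form given
in \cite{BPR00}, has degree and cost $d^{O(k^2)}$. Safey El Din and
Schost \cite{SS11} shortened the recursion for smooth bounded
hypersurfaces. Basu, Roy, Safey El Din and Schost
\cite[Theorem 1.2]{BRSS} then treated every algebraic set. Their roadmap
through $\delta$ given points has degree and cost
$\delta^{O(1)}d^{O(k\sqrt k)}$.

Later work halves the dimension at each recursive call. For general
algebraic sets, Basu and Roy \cite{BR} obtain degree
$(k^{\log k}d)^{O(k\log k)}$ at cost $(k^{\log k}d)^{O(k\log^2k)}$. For
smooth bounded sets of dimension $k'$, the probabilistic algorithm of
Safey El Din and Schost \cite{SS17} has degree and cost
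$(kd)^{O(k\log k')}$, and Pr\'ebet, Safey El Din and Schost \cite{PSS}
remove the boundedness assumption. For hypersurfaces, the exponent of $d$
in all these bounds has order at least $k\log k$.

There is a metric reason to expect much less. D'Acunto and Kurdyka
\cite{DK} showed that a connected component contained in the unit ball
of $\RR^k$ has geodesic diameter $(O(d))^{k-1}$. Their paths follow
gradient trajectories, and so come with no bound on the degree.

In this paper we determine the exponent of $d$ in the least possible
degree of a roadmap. It is $k-1$. We use the notion of roadmap of
\cite{BRSS}.

\begin{definition}
Let $Z\subset\R^k$ be s-a and let $\cM_0\subset Z$ be finite. A s-a set
$T$ of dimension at most one, with $\cM_0\subset T\subset Z$, is a
\emph{roadmap for $(Z,\cM_0)$} if:
\begin{enumerate}
\item[$\RM_1$] its intersection with each s-a connected component of $Z$
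is non-empty and s-a connected;
\item[$\RM_2$] it meets each s-a connected component of each fiber
$Z_x=Z\cap\{X_1=x\}$.
\end{enumerate}
When $\cM_0$ is empty we speak of a roadmap for $Z$.
\end{definition}

\begin{definition}
A \emph{curve of degree at most $\Delta$} is the set of points of $\R^k$
lying on a union of irreducible algebraic curves of $\R[\sqrt{-1}]^k$
whose degrees sum to at most $\Delta$. Any subset of such a curve is said
to have \emph{degree at most $\Delta$}.
\end{definition}

So the degree of a roadmap accounts for all its pieces together. Our
main result is as follows.

\begin{theorem}\label{thm:main}
For $k\ge2$ there is a constant $c_k=2^{O(k^2)}$ with the following
property. Let $\R$ be a real closed field and let $Z\subset\R^k$ be the
zero set of a polynomial $Q$ of degree at most $d$, where $d\ge 2$.
\begin{enumerate}
\item[a)] There is a roadmap for $Z$ of degree at most
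$c_k\,d^{k-1}\log^2d$.
\item[b)] For every set $\cM_0\subset Z$ of $\delta$ points there is a
roadmap for $(Z,\cM_0)$ of degree at most
\[
c_k\bigl(d^{k-1}\log^2d+\delta^{1-1/k}\bigr).
\]
\end{enumerate}
\end{theorem}

Neither exponent can be lowered. Proposition \ref{prop:lower} gives
examples which need degree $\lfloor d/2\rfloor^{k-1}$, even for a single
path, and examples which need degree
$\lfloor\delta^{1/k}\rfloor^{k-1}/(2k)$.

\begin{corollary}\label{cor:path}
Any two points of a s-a connected component $C$ of $Z$ are joined by a
s-a path in $C$ whose image has degree at most
$2^{O(k^2)}d^{k-1}\log^2d$. If $\R=\RR$ and $C$ lies in the unit ball,
the length of this path obeys a bound of the same form.
\end{corollary}

The corresponding bounds in \cite{BR} are $(k^{\log k}d)^{O(k\log k)}$.

\begin{remark}
Theorem \ref{thm:main} improves \cite[Theorem 1.2]{BRSS} and its
successors in the size of the roadmap, and not in the running time. A
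roadmap of the stated degree can be found by quantifier elimination,
because its existence is a first order statement (see Section
\ref{sec:main}). We do not know how to find one with $d^{O(k)}$
operations.
\end{remark}

\begin{remark}
For fixed $k$, the only gap between the upper and lower bounds is the
factor $\log^2d$, which we have not been able to remove. The bound in a)
is $d^{O(k)}$ as soon as $d\ge2^k$. For fixed $d$ and large $k$, the
bounds of \cite{BRSS,BR} remain better.
\end{remark}

\section{Outline}

The recursive constructions attach a separate fiber to each of about
$d^k$ special points. To reach total degree $d^{k-1}$, we must serve
about $d^k$ points with a single complete intersection of polynomials of
degree $O_k(d)$.

We first replace $Z$ by a sublevel set of a polynomial $f$ close to
$Q^2$. As in the gradient methods of \cite{DK,HRSS}, it is then enough to
lead finitely many given points down to critical points of $f$. This is
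shown in Section \ref{sec:connectivity}. Small jumps are allowed along
the way, since they vanish in a limit which does not increase the degree.

Next we map $\RR^k$ to a sphere, using a basis of the polynomials of
degree at most $d$. Suppose that the images of the given points are well
spread. Then one curve can pass through many of them, with a prescribed
direction near each. Each point moves down this curve until it meets a
random hypersurface, which we call a \emph{wall}. It continues inside
that wall until it meets a second one, and so on. After $k$ moves it has
reached a finite set $S$, which has $O_k(d^k)$ elements and does not
depend on the given points. Sections \ref{sec:walls} and
\ref{sec:special} contain this construction.

The descent must then be restarted from $S$, so $S$ has to be spread in
its turn. But $S$ depends on the basis. In Section \ref{sec:general} we
resolve this circularity with Brouwer's theorem. It gives a basis for
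which $S$ is spread on average, outside a thin set, and a logarithmic
barrier keeps the descent out of that set. Two independent groups of
$O_k(\log d)$ samples of $S$ then serve each other, which accounts for
the factor $\log^2d$.

Theorem \ref{thm:main} and the lower bounds are proved in Section
\ref{sec:main}. Some standard facts on limits of curves are left to
Section \ref{sec:appendix}.

Several tools come from other subjects. Gluing local equations with peak
polynomials is familiar from Donaldson \cite{Don} and from Gayet and
Welschinger \cite{GW}, where the metric is fixed in advance. Spreading
vectors by a linear map is due to Forster \cite{For}, and our fixed point
map is a regularized form of Tyler's \cite{Tyl}. Random hyperplanes are
used as in \cite{GoW}. The exponent $1-1/k$, and the halving argument
which produces it, parallel the spanning trees of Chazelle and Welzl
\cite{CW}.

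Until Section \ref{sec:main} we work over $\RR$. Constants implied by
$O(\cdot)$ are absolute. Vectors, matrices and tensors carry the
Euclidean norm $|\cdot|$, and $\preceq$ is the usual order on symmetric
matrices. The closed ball of center $x$ and radius $\rho$ is $B(x,\rho)$.
By the \emph{B\'ezout inequality} \cite{Hei} we mean the following fact.
For polynomials of degrees at most $d_1,\dots,d_m$, with all $d_i\ge1$,
the degrees of the irreducible components of their complex zero set sum
to at most $d_1\cdots d_m$.

\section{Connectivity results}\label{sec:connectivity}

\begin{notation}
Let $G=\sum_{i=1}^kX_i^{2d+2}$. A real polynomial $f$ is
\emph{admissible} if its form of highest degree is a positive multiple of
$G$. The sublevel sets of such an $f$ are compact.

A \emph{$\sigma$-chain} is a finite sequence of points of $\RR^k$ in
which consecutive points are at distance at most $\sigma$. It is
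\emph{near} a curve $\Gamma$ if all its points are within $\sigma$ of
$\Gamma$.
\end{notation}

\begin{definition}
Let $f$ be admissible and let $\cM\subset\RR^k$ be finite. A curve
$\Gamma$ is a \emph{descent curve} for $(f,\cM)$ if each $x\in\cM$ lies
in a connected subset of $\Gamma\cap\{f\le f(x)\}$ which contains a
critical point of $f$.
\end{definition}

The following proposition reduces our problem to finding descent curves.

\begin{proposition}\label{prop:connectivity}
Let $Z\subset\RR^k$ be the zero set of $Q$, with $\deg Q\le d$, and let
$\cN\subset Z$ be finite. Suppose that $(f,\cM)$ has a descent curve of
degree at most $\Delta$ whenever $f$ is admissible and
$\#\cM\le\#\cN+3(2d+1)^k$. Then there is a curve $\Gamma\supset\cN$ of
degree at most $\Delta$ such that points of $\cN$ in the same connected
component of $Z$ lie in the same connected component of $\Gamma\cap Z$.
\end{proposition}

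We first treat the sublevel sets of a Morse function, by a sweep like the
one in \cite[Section 3]{BRSS}.

\begin{lemma}\label{lem:morse}
Under the hypothesis of Proposition \ref{prop:connectivity}, let $f$ be
an admissible Morse function and let $\sigma>0$. There is a curve
$\Gamma\supset\cN$ of degree at most $\Delta$ with the following
property. For every $a$, two points of $\cN$ in the same component of
$\{f\le a\}$ are joined by a $\sigma$-chain contained in
$\Gamma\cap\{f\le a\}$.
\end{lemma}

\begin{proof}
The function $f$ has at most $(2d+1)^k$ critical points. By the Morse
lemma, a critical point $c$ lies in the closure of at most two components
of $\{f<f(c)\}$. Choose in each of them a point within $\sigma$ of $c$.
Let $\cM$ consist of $\cN$, the critical points and the chosen points,
and let $\Gamma$ be a descent curve for $(f,\cM)$. Let $\mathbf P(a)$ be
the property claimed at level $a$, with $\cM$ in place of $\cN$. Since
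$\Gamma$ is a descent curve, it suffices to check $\mathbf P(a)$ for
pairs of critical points. It is vacuous for $a<\min f$.

\smallskip\noindent\textbf{Step 1.}
Let $b$ be a critical value, and suppose that $(b,a]$ contains none. Then
$\{f\le a\}$ deformation retracts onto $\{f\le b\}$, so $\mathbf P(b)$
implies $\mathbf P(a)$.

\smallskip\noindent\textbf{Step 2.}
Let $b$ be a critical value, and suppose that $\mathbf P(a)$ holds for
all $a<b$. Two points of $\cM$ in one component of $\{f<b\}$ lie in one
component of $\{f\le a\}$ for some $a<b$, so they are joined by a chain.
The set $\{f\le b\}$ is the union of finitely many closed sets: the
closures of the components of $\{f<b\}$, and the critical points of level
$b$. Two of these sets can meet only at critical points of level $b$.
Such a point is within $\sigma$ of a point of $\cM$ in each component
whose closure contains it. Hence $\mathbf P(b)$ holds.

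\smallskip
The lemma follows by induction over the critical values.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:connectivity}]
For each pair of points of $\cN$ in the same component of $Z$, choose a
path in $Z$ joining them. Let $b$ be an upper bound for $G(z)+|z|$ on
these paths. For $t>0$, Sard's theorem gives a linear form $L_t$ of norm
at most $1$ such that the admissible polynomial $f_t=Q^2+t(G+L_t)$ is a
Morse function. The set $\{f_t\le tb\}$ contains the paths, and its
points satisfy
\[
G(z)-|z|\le b,\qquad Q(z)^2\le t(b+|z|).
\]
So these sets lie in a fixed compact set, and their limit points as
$t\to0$ lie in $Z$. Apply Lemma \ref{lem:morse} to $f_t$ with $\sigma=t$
and $a=tb$, and let $t\to0$. By Lemma \ref{lem:limit}, along a sequence
the chains converge to connected subsets of $Z$ which lie on one curve of
degree at most $\Delta$.
\end{proof}

\section{Peak polynomials and walls}\label{sec:walls}

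\begin{notation}\label{not:u}
Put $\eps=1/(100k)$. For an integer $e\ge2$ let $H=H_e=\binom{e+k}{k}$,
so that $H\ge e^k/k!$. Let $v:\RR^k\to\RR^H$ be the vector of all
monomials of degree at most $e$. For an invertible $H\times H$ matrix $A$
put
\[
p=Av,\qquad P=|p|^2,\qquad u=p/|p|.
\]
The monomials $1,X_1,\dots,X_k$ occur in $v$. Hence $|v|\ge1$,
$\min P>0$, and $u$ is an immersion of $\RR^k$ in the unit sphere.

A \emph{potential} for $A$ is a function $\phi=f-\eta\log P$, where
$\eta\ge0$ and $f$ is admissible of degree at most $2e+2$. Its sublevel
sets are compact.
\end{notation}

\subsection{Gluing linear forms}

Let $\Theta\ge2$. A finite family of vectors $\ell_i\in\RR^H$ is
\emph{$\Theta$-separated} if
\[
|\ell_i|\le1,\qquad \sum_i\ell_i\ell_i^T\preceq\Theta I,\qquad
|\la\ell_i,\ell_j\ra|\le\tfrac14\quad(i\ne j).
\]
Let $r\ge3$ be the least integer for which $\beta=2^{4-r}\Theta$
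satisfies $(4r+3)\beta\le\eps$. Thus $r=O(\log(k\Theta))$.

\begin{lemma}\label{lem:glue}
Let $(\ell_i)$ be $\Theta$-separated, and let $B_i$ be the set of unit
vectors within $1/10$ of $\ell_i$. For each $i$ let $w_i\in B_i$, and let
$b_i$ be a unit vector orthogonal to $w_i$. There is a form $F$ of degree
$r+1$ on $\RR^H$ such that the functions $F_i(w)=F(w)/\la\ell_i,w\ra^r$
satisfy
\[
F_i(w_i)=0,\qquad |\nabla F_i-b_i|\le\eps\ \text{ on }B_i .
\]
\end{lemma}

\begin{proof}
Take $F=\sum_j\la\ell_j,w\ra^r\la b_j+c_j\ell_j,w\ra$, with
$c_j\in[-1,1]$ to be chosen. Fix $i$ and put
$\rho_j=\la\ell_j,w\ra/\la\ell_i,w\ra$ for $j\ne i$. On $B_i$ we have
$\la\ell_i,w\ra\ge0.9$ and $|\la\ell_j,w\ra|\le0.35$. Therefore
\[
|\rho_j|\le\tfrac12,\qquad|\nabla\rho_j|\le2,\qquad
\sum_{j\ne i}\rho_j^2\le2\Theta,\qquad
\sum_{j\ne i}|\rho_j|^{r-1}\le\beta .
\]
Write $F_i=\la b_i+c_i\ell_i,w\ra+E_i$, where
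$E_i=\sum_{j\ne i}\rho_j^r\la b_j+c_j\ell_j,w\ra$. On $B_i$ we get
$|E_i|\le\beta$ and $|\nabla E_i|\le(4r+1)\beta$.

The conditions $F_i(w_i)=0$ read $c_i=-E_i(w_i)/\la\ell_i,w_i\ra$. The
right sides define an affine map from the cube $\max|c_j|\le1$ into the
smaller cube $\max|c_j|\le2\beta$. Choose a fixed point of this map. Then
$|\nabla F_i-b_i|\le2\beta+(4r+1)\beta\le\eps$ on $B_i$.
\end{proof}

\subsection{Moving inside an intersection of walls}

\begin{notation}\label{not:U}
Fix $A$, a potential $\phi$ and a number $\omega>0$. Let $Y\subset\RR^k$
be the zero set of polynomials $h_1,\dots,h_j$, with $0\le j<k$, whose
gradients are linearly independent on $Y$. Let $n=k-j$ and
$\kappa=ke+\sum_i\deg h_i$. For $z\in Y$ define:
\begin{enumerate}
\item the $n$-dimensional space $T(z)=Du(T_zY)\subset\RR^H$, which is
orthogonal to $u(z)$, and the orthogonal projector $\Pi(z)$ onto it;
\item the vector $N(z)\in T(z)$ such that $\la N(z),Du\,\xi\ra=d\phi(\xi)$
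for all $\xi\in T_zY$;
\item the unit vector $\hat N(z)\in\RR^{H+1}$ in the direction of
$(\sqrt{P(z)}\,N(z),\omega)$;
\item the unit tensor $U(z)=u(z)\otimes n^{-1/2}\Pi(z)\otimes\hat N(z)$.
\end{enumerate}
\end{notation}

The tensor $U$ records the position, the tangent space and the direction
of the gradient. The coordinate $\omega$ keeps it defined at critical
points.

\begin{lemma}\label{lem:Omega}
There is a polynomial map $\Omega_Y$ of degree at most $40\kappa$ such
that $\Omega_Y(z)$ is a positive multiple of $U(z)$ for every $z\in Y$.
\end{lemma}

\begin{proof}
We have $Du=P^{-3/2}J$, where $J=P\,Dp-pp^TDp$ has degree at most $3e$.
The matrix
\[
L=\begin{pmatrix}J^TJ&Dh^T\\ Dh&0\end{pmatrix}
\]
is invertible on $Y$. The upper left $k\times k$ block of $L^{-1}$ is
$\Xi=V(V^TJ^TJV)^{-1}V^T$, where the columns of $V$ are any basis of
$T_zY$. Hence
\[
\Pi=J\Xi J^T,\qquad N=P^{3/2}J\Xi\nabla\phi .
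\]
The determinant and the cofactors of $L$ have degree at most
$6ke+2\sum\deg h_i\le6\kappa$. So $\tilde\Xi=(\det L)^2\Xi$ is polynomial
of degree at most $12\kappa$. Also $P\nabla\phi=P\nabla f-\eta\nabla P$
is polynomial of degree at most $4e+1$. We can take
\[
\Omega_Y=p\otimes J\tilde\Xi J^T\otimes
\bigl(PJ\tilde\Xi(P\nabla\phi),\ \omega(\det L)^2\bigr),
\]
which has degree at most $24\kappa+17e\le40\kappa$.
\end{proof}

\begin{lemma}\label{lem:move}
Let $(\ell_i)$ be $\Theta$-separated, and let $y_i\in Y$ satisfy
$|u(y_i)-\ell_i|\le1/10-\eps$. There is a curve of degree at most
$\kappa^j((r+1)e)^{n-1}$ which contains, for each $i$, a path in $Y$ from
$y_i$ to a point $y_i'$ such that:
\begin{enumerate}
\item along the path, $|u-u(y_i)|\le\eps$ and
$\phi\le\phi(y_i)+\omega/\sqrt{\min P}$;
\item the angle between $U(y_i)$ and $U(y_i')$ is at least $\eps/\sqrt k$.
\end{enumerate}
\end{lemma}

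\begin{proof}
Choose an orthonormal basis $b_i^1,\dots,b_i^n$ of $T(y_i)$ with
$N(y_i)=-|N(y_i)|\,b_i^n$. For $1\le l<n$, let $F^l$ be the form given by
Lemma \ref{lem:glue} for the points $u(y_i)$ and the vectors $b_i^l$. Put
\[
Y'=\{z\in Y\mid F^1(p(z))=\dots=F^{n-1}(p(z))=0\}.
\]
This set contains every $y_i$. Fix $i$, and let $O$ be the set of
$z\in Y'$ at which the three distances
\begin{equation}\label{eq:three}
|u(z)-u(y_i)|,\qquad|\Pi(z)-\Pi(y_i)|,\qquad|\hat N(z)-\hat N(y_i)|
\end{equation}
are at most $\eps$. Then $u(O)\subset B_i$, and near $O$ the polynomial
$F^l\circ p$ is the product of $F^l_i\circ u$ with a positive function.

Let $z\in O$, and let $\tau\in T(z)$ be a unit vector orthogonal to
$\nabla F_i^l(u(z))$ for all $l<n$. Then $|\la\tau,b_i^l\ra|\le\eps$ for
$l<n$, and $\tau$ is within $\eps$ of $T(y_i)$. So
\[
\la\tau,b_i^n\ra^2\ge1-n\eps^2\ge0.81 .
\]
In particular these vectors $\tau$ span only a line. Thus the $k-1$
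equations of $Y'$ have independent gradients on $O$. By the B\'ezout
inequality, the points of $Y'$ with independent gradients lie on a curve
of the stated degree, and this curve does not depend on $i$.

Follow $Y'$ from $y_i$ in such a way that the image under $u$ has unit
velocity $\tau$, with $\la\tau,b_i^n\ra\ge0.9$. This motion can stay in
$O$ only for a time less than $2\eps$. During that time the derivative of
$\phi$ is $\la N,\tau\ra$, and there are two cases.

If $\sqrt P|N|<\omega$, the derivative is less than
$\omega/\sqrt{\min P}$.

Otherwise, let $\hat N'$ denote the first $H$ coordinates of $\hat N$.
Then $|\hat N'(z)|\ge1/\sqrt2$, so $\hat N'(y_i)=-\lambda b_i^n$ with
$\lambda\ge1/2$. Hence $\la\hat N'(z),\tau\ra\le-0.45+\eps<0$, and the
derivative is negative.

So (1) holds as long as the motion stays in $O$. In particular the motion
stays in a compact subset of $O$, and can be continued until one of the
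distances \eqref{eq:three} equals $\eps$. Let $y_i'$ be the first point
where this happens. The inner product $\la U(y_i),U(y_i')\ra$ is a
product of three numbers in $(0,1]$, one of which is at most
$1-\eps^2/(2k)$. This gives (2).
\end{proof}

\section{Descent in a special case}\label{sec:special}

We now move a well spread family of points to a finite set which has been
chosen without reference to the family.

\begin{definition}
A finite family $(x_i)$ of points of $\RR^k$ is \emph{$\Theta$-spread for
$A$} if there are vectors $\ell_i\in\RR^H$ with
\[
|\ell_i|\le1,\qquad|\ell_i-u(x_i)|\le\tfrac1{20},\qquad
\sum_i\ell_i\ell_i^T\preceq\Theta I .
\]
\end{definition}

\begin{proposition}\label{prop:special}
There is a number $\nu=2^{O(k^2)}$, depending only on $k$, with
$\nu\ge(5k)^k$ and with the following property. For every $e$, $A$,
potential $\phi$ and $\gamma>0$, there is a probability space carrying a
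random set $S\subset\RR^k$ of at most $\nu H$ points. For every family
$(x_i)$ which is $\Theta$-spread for $A$, the same space carries a random
curve of degree at most
\[
2^{O(k^2)}\,\Theta(\log\Theta)^{k-1}e^{k-1}.
\]
For each $i$, with probability at least $3/4$, this curve contains a path
from $x_i$ to a point of $S$ along which
\begin{equation}\label{eq:success}
|u-u(x_i)|\le\tfrac1{100},\qquad\phi\le\phi(x_i)+\gamma .
\end{equation}
\end{proposition}

When such a path is obtained we say that $x_i$ \emph{succeeds}. It is
essential that $\nu$ does not depend on $\Theta$.

\begin{proof}
Put $\omega=\gamma\sqrt{\min P}/k$ and $m=700k^2$.

\smallskip\noindent\textbf{Step 1: the set $S$.}
We build a random tree of depth $k$ with root $\RR^k$. A node $Y$ of
depth $j<k$ is a set as in Notation \ref{not:U}. It has $m$ children
\[
Y\cap\{\la g,\Omega_Y\ra=0\},
\]
where a new independent standard Gaussian tensor $g$ is drawn for each
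child. The map $\Omega_Y$ has no zero on $Y$. By the parametric form of
Sard's theorem, the $j+1$ equations of a child therefore almost surely
have independent gradients on it. We discard the exceptional null set.

By Lemma \ref{lem:Omega}, $\kappa\le41^jke$ at depth $j$. Let $S$ be the
union of the nodes of depth $k$. Their points are non-singular solutions
of $k$ equations, so
\[
\#S\le m^k(41^kke)^k\le 2^{O(k^2)}H .
\]
This defines $\nu$.

\smallskip\noindent\textbf{Step 2: the paths.}
Let $(x_i)$ be $\Theta$-spread, with vectors $\ell_i$. For each $i$,
fewer than $16\Theta$ indices $j$ satisfy $|\la\ell_i,\ell_j\ra|>1/4$. So
a greedy coloring splits the indices into at most $17\Theta$ classes,
each of them $\Theta$-separated.

All the points start at the root, and we treat the depths in order. For
each node $Y$ of depth $j<k$ and each class, apply Lemma \ref{lem:move}
to the current positions $y_i$ of the points of that class which have
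arrived at $Y$. The lemma applies because, inductively,
$|u(y_i)-u(x_i)|\le j\eps\le1/100$. If the path of $y_i$ meets a child of
$Y$, stop the point at the first meeting and pass it to that child.
Otherwise discard the point. All choices can be made by fixed s-a rules,
so that they are measurable.

The paths in $Y$ do not depend on the tensors $g$ which define the
children of $Y$. For each child, the probability that $\la g,U(y_i)\ra$
and $\la g,U(y_i')\ra$ have opposite signs is the angle between $U(y_i)$
and $U(y_i')$ divided by $\pi$. In that event the path meets the child.
So a point is discarded at a given depth with probability at most
\[
\Bigl(1-\frac{\eps}{\pi\sqrt k}\Bigr)^m\le\exp(-2\sqrt k)\le\frac1{4k}.
\]
Hence it reaches $S$ with probability at least $3/4$, and
\eqref{eq:success} follows from Lemma \ref{lem:move}\,(1).

We have used at most $17\Theta m^k$ curves, each of degree at most
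$(41^kk(r+1)e)^{k-1}$. Their union has the stated degree.
\end{proof}

\section{Descent in general}\label{sec:general}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:descent}
For every admissible $f$ and every finite $\cM\subset\RR^k$, there is a
descent curve for $(f,\cM)$ of degree at most
$2^{O(k^2)}\bigl(d^{k-1}\log^2d+(\#\cM)^{1-1/k}\bigr)$.
\end{theorem}

Fix $f$. A $\sigma$-chain starting at $x$ is \emph{descending} if
$f\le f(x)+\sigma$ at all its points. We use two published results.

\begin{theorem}[Forster \cite{For}]\label{thm:forster}
Let $v_1,\dots,v_n\in\RR^H$, with $n\ge H$, and suppose that any $H$ of
them are linearly independent. There is an invertible matrix $A$ such
that the unit vectors $u_i=Av_i/|Av_i|$ satisfy
$\sum_iu_iu_i^T=(n/H)I$.
\end{theorem}

\begin{theorem}[{Marcus, Spielman and Srivastava
\cite[Theorem 1.4]{MSS}}]\label{thm:mss}
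Let $w_1,\dots,w_n$ be independent, finitely supported random vectors in
$\RR^H$ with $\sum_i\EE\,w_iw_i^T=I$ and $\EE|w_i|^2\le t$ for all $i$.
Then $\sum_iw_iw_i^T\preceq(1+\sqrt t)^2I$ with positive probability.
\end{theorem}

\subsection{Reducing the number of points}

\begin{lemma}\label{lem:halve}
Let $n=\#\cM>4\nu H_d$ and let $\sigma>0$. There are a set $\cM'$ of at
most $n/2$ points and a curve $\Gamma$ of degree at most
$2^{O(k^2)}n^{1-1/k}$ such that each point of $\cM\setminus\cM'$ is
joined to a point of $\cM'$ by a descending $\sigma$-chain near $\Gamma$.
\end{lemma}

\begin{proof}
Let $e\ge d$ be the largest integer with $4\nu H_e\le n$. Then
$e\le kn^{1/k}$. Since $H_{e+1}\le(k+1)H_e$, we also have
$n\le4(k+1)\nu H_e$.

Move each point of $\cM$ by at most $\sigma$, raising $f$ by at most
$\sigma/2$, so that any $H_e$ of the images under $v$ are linearly
independent. By Theorem \ref{thm:forster}, the moved points are
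$4(k+1)\nu$-spread for some $A$. Apply Proposition \ref{prop:special}
with $\phi=f$ and $\gamma=\sigma/2$. For some outcome, at most $n/4$ of
the moved points fail to succeed. Let $\cM'$ consist of $S$ and the
original positions of the points which failed.
\end{proof}

\subsection{Reaching the critical points}

From now on $e=d$ and $H=H_d$.

\begin{lemma}\label{lem:finite}
For every $A$ and every $\eta>0$, the potential $\phi=f-\eta\log P$ has
at most $(4d+1)^k\le\nu H$ critical points.
\end{lemma}

\begin{proof}
The critical points satisfy $P\nabla f=\eta\nabla P$ and $P\ne0$. By the
B\'ezout inequality, it suffices to show that this system has finitely
many complex solutions.

If not, the equations hold on an irreducible complex curve on which $P$
is not identically zero. On its smooth projective model we have
$df=\eta\,dP/P$. The left side has no residues, so $P$ has no zeros or
poles there, and is a constant $c\ne0$. The curve then lies in the zero
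set of $\nabla(cf-\eta P)$. But $\deg P\le2d$, so the forms of highest
degree of these $k$ equations are non-zero multiples of the $X_i^{2d+1}$.
Their zero set is therefore finite, a contradiction.
\end{proof}

\begin{proposition}\label{prop:close}
Let $0<\#\cM\le4\nu H$ and $0<\sigma<1/2$. There is a curve $\Gamma$ of
degree at most $2^{O(k^2)}d^{k-1}\log^2d$ such that each point of $\cM$
is joined, by a descending $\sigma$-chain near $\Gamma$, to a point
within $\sigma$ of a critical point of $f$.
\end{proposition}

\begin{proof}
Put $\nu_1=6^{k+1}\nu$ and $\Theta=10^6\nu_1$. The small constants chosen
in Steps 1 and 2 depend on $f$, $\cM$ and $\sigma$. None of them enters
the degree bound.

\smallskip\noindent\textbf{Step 1: the barrier.}
Let $a=\max_{\cM}f$. Let $K$ be a closed ball containing
$\{f-\log|v|^2\le a+1\}$, and let $K'$ be the set of points within
distance $1$ of $K$. Let $K_\sigma$ be the set of points of $K$ at
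distance at least $\sigma$ from all critical points of $f$. For
$c\in K_\sigma$ put
\[
D_c=B\Bigl(c-4\rho\frac{\nabla f(c)}{|\nabla f(c)|},\ \rho\Bigr).
\]
Since $|\nabla f|$ is bounded below on $K_\sigma$, Taylor's formula lets
us fix $\rho\in(0,\sigma/7)$ and $\gamma\in(0,\sigma/4)$ such that
\begin{align}
\max_{D_c}f&\le\min_{B(c,2\rho)}f-4\gamma&&(c\in K_\sigma),
\label{eq:Dc}\\
\max_{B(x,\rho)}f&\le f(x)+\sigma-4\gamma&&(x\in\cM).\label{eq:Bx}
\end{align}
Let $V_\rho$ be the volume of a ball of radius $\rho$. The zero set of a
non-zero polynomial has volume zero. So, by compactness of the unit
sphere, there is $\lambda_1\in(0,1)$ such that
\begin{equation}\label{eq:thin}
\operatorname{vol}\{z\in K'\mid\la w,v(z)\ra^2\le2\lambda_1\}\le V_\rho/2
\qquad\text{for all unit vectors }w\in\RR^H .
\end{equation}
Fix $\eta\in(0,1]$ such that $\eta\log(1/\lambda_1)\le\gamma$, and
$\eta\log|v|^2\le\gamma$ on $K'$.

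For a symmetric matrix $M\succeq I$, let $p_M,P_M,u_M$ be as in Notation
\ref{not:u} with $A=M^{-1/2}$, and let $\phi_M=f-\eta\log P_M$. Since
$P_M\le|v|^2$, we have
\begin{gather}
\phi_M\ge f-\gamma\ \text{ on }K',\qquad
\phi_M\le f+\gamma\ \text{ on }\{P_M\ge\lambda_1\},\label{eq:compare}\\
\{\phi_M\le a+1\}\subset K\cap\{P_M\ge\lambda\},\label{eq:barrier}
\end{gather}
where $\lambda=\min\{\lambda_1,\exp((\min f-a-1)/\eta)\}$ does not depend
on $M$. Let $\mathcal P$ be the compact convex set of symmetric matrices
$M$ with
\[
I\preceq M\preceq\bigl(1+H\lambda^{-1}\max_{K'}|v|^2\bigr)I .
\]

\smallskip\noindent\textbf{Step 2: a finite cover of $\mathcal P$.}
Let $M_0\in\mathcal P$, and let $\Lambda$ be the set of critical points
of $\phi_{M_0}$ in $K$. On the points of $K$ at distance at least $\rho$
from $\Lambda$, the norm $|\nabla\phi_M|$ has a positive lower bound,
uniformly for $M$ near $M_0$. By compactness and Lemma \ref{lem:finite}
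we obtain a finite open cover $(\mathcal U_\alpha)$ of $\mathcal P$, sets
$\Lambda_\alpha\subset K$ of at most $\nu H$ points, and a number
$\zeta>0$, with the following property. Call $z\in K$ \emph{flat} for $M$
if $|\nabla\phi_M(z)|\le\zeta$. Then
\begin{equation}\label{eq:flat}
\text{for $M\in\mathcal U_\alpha$, every flat point is at distance
$<\rho$ from $\Lambda_\alpha$.}
\end{equation}

If $s\in K$ is not flat for $M$, put
$s^-=s-h\nabla\phi_M(s)/|\nabla\phi_M(s)|$. The derivatives of $\phi_M$
and $u_M$ of order at most two are bounded on $\mathcal P\times K'$. So
we can fix $h\in(0,\sigma)$ and $\gamma'\in(0,\gamma/2)$ such that, for
all such $M$ and $s$,
\begin{equation}\label{eq:minus}
\phi_M(s^-)\le\phi_M(s)-4\gamma',\qquad
|u_M(s^-)-u_M(s)|\le\tfrac1{100}.
\end{equation}

Now refine the cover, each new set keeping the $\Lambda_\alpha$ of an old
set which contains it, and choose $M_\alpha\in\mathcal U_\alpha$. We do
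this so finely that, for $M\in\mathcal U_\alpha$,
\begin{equation}\label{eq:fine}
|\phi_M-\phi_{M_\alpha}|\le\gamma',\qquad
|u_M-u_{M_\alpha}|\le\tfrac1{200}\qquad\text{on }K' .
\end{equation}
Let $S_\alpha$ be the random set given by Proposition \ref{prop:special}
for $M_\alpha^{-1/2}$, $\phi_{M_\alpha}$ and $\gamma'$. Define a measure
on Borel sets $B$ by
\[
\mu_\alpha(B)=\EE\,\#(S_\alpha\cap K\cap B)
+\frac1{V_\rho}\sum_{y\in\Lambda_\alpha\sqcup\cM}
\operatorname{vol}\bigl(B\cap B(y,6\rho)\bigr).
\]
It is supported in $K'$, and its mass is at most
$(1+5\cdot6^k)\nu H\le\nu_1H$.

\smallskip\noindent\textbf{Step 3: the fixed point.}
Let $(\theta_\alpha)$ be a continuous partition of unity subordinate to
the cover. The map
\[
M\longmapsto I+\frac1{2\nu_1}\sum_\alpha\theta_\alpha(M)
\int\frac{vv^T}{\max(P_M,\lambda)}\,d\mu_\alpha
\]
is continuous from $\mathcal P$ to itself. By Brouwer's theorem it has a
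fixed point $M$, which we keep for the rest of the proof. We drop the
index $M$, put $\mu=\sum_\alpha\theta_\alpha(M)\mu_\alpha$, and call
$\alpha$ \emph{active} if $\theta_\alpha(M)>0$.

Multiplying the fixed point equation on both sides by $M^{-1/2}$ gives
\[
I=M^{-1}+\frac1{2\nu_1}\int\frac{pp^T}{\max(P,\lambda)}\,d\mu .
\]
This has two consequences. First,
\begin{equation}\label{eq:iso}
\int_{\{P\ge\lambda\}}uu^T\,d\mu\preceq2\nu_1I .
\end{equation}
Second, taking traces gives $\operatorname{tr}M^{-1}\ge H/2$. So $M^{-1}$
has a unit eigenvector $w$ with eigenvalue at least $1/2$, and
$P\ge\la w,v\ra^2/2$. By \eqref{eq:thin},
\begin{equation}\label{eq:half}
\operatorname{vol}\bigl(K'\cap\{P<\lambda_1\}\bigr)\le V_\rho/2 .
\end{equation}

Call a family of points \emph{spread} if it is $\Theta$-spread for
$M_\alpha^{-1/2}$ for every active $\alpha$.

\smallskip\noindent\textbf{Step 4: the fixed starting points.}
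Let $\Lambda^*$ be a maximal set of flat points of $K_\sigma$ with mutual
distances at least $2\rho$. Let $\alpha$ be active. By \eqref{eq:flat},
each $c\in\Lambda^*$ is at distance less than $\rho$ from some
$y\in\Lambda_\alpha$. Distinct points $c$ give distinct points $y$, and
$D_c\subset B(y,6\rho)$. Hence $\#\Lambda^*\le\nu H$. It also follows
that the uniform probability measures on the balls
\[
D_c\quad(c\in\Lambda^*),\qquad B(x,\rho)\quad(x\in\cM)
\]
have sum at most $\mu_\alpha$. As this holds for each active $\alpha$,
the sum is at most $\mu$.

In each of these balls, draw independently a uniform point $z$
conditioned on $P(z)\ge\lambda_1$. By \eqref{eq:half}, the conditioning
at most doubles the density. So \eqref{eq:iso} gives
$\sum\EE\,u(z)u(z)^T\preceq4\nu_1I$. By Carath\'eodory's theorem, we may
replace each distribution by a finitely supported one on the same compact
set, with the same $\EE\,u(z)u(z)^T$. Apply Theorem \ref{thm:mss} with
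$t=1$ to the vectors $u(z)/\sqrt{4\nu_1}$, together with constant vectors
of norm at most $1$ which complete the sum to $I$.

We obtain points $z_c\in D_c$ and $z_x\in B(x,\rho)$, all in
$\{P\ge\lambda_1\}$, over which the sum of $uu^T$ is at most $16\nu_1I$.
They form a family $\mathcal X_0$ of at most $5\nu H$ points, which is
spread by \eqref{eq:fine}.

\smallskip\noindent\textbf{Step 5: the random starting points.}
A \emph{trial} consists of drawing $\alpha$ with probability
$\theta_\alpha(M)$, and then drawing an outcome in the probability space
of $S_\alpha$. For a trial put
\[
S'=S_\alpha\cap\{\phi\le a+1\},\qquad\Sigma=\sum_{s\in S'}u(s)u(s)^T .
\]
By \eqref{eq:barrier} and \eqref{eq:iso}, $\EE\,\Sigma\preceq2\nu_1I$.
Let $E$ be the orthogonal projector onto the sum of the eigenspaces of
$\Sigma$ with eigenvalue greater than $\Theta$. Then
$E\preceq\Sigma/\Theta$. For each fixed point $z$, Markov's inequality
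gives
\begin{equation}\label{eq:markov}
\Pr\bigl(|Eu(z)|>\tfrac1{200}\bigr)\le200^2\cdot\frac{2\nu_1}{\Theta}
<\frac14 .
\end{equation}

Call $s\in S'$ \emph{light} if $|Eu(s)|\le1/40$. The \emph{family of the
trial} consists of the points $s^-$, for $s$ light and not flat. It has
at most $\nu H$ members, and it is spread. Indeed, the vectors
$\ell_s=(I-E)u(s)$ have norm at most $1$ and satisfy
\[
\sum_s\ell_s\ell_s^T\preceq(I-E)\Sigma(I-E)\preceq\Theta I .
\]
For every active $\alpha'$, \eqref{eq:fine} and \eqref{eq:minus} give
$|u_{M_{\alpha'}}(s^-)-\ell_s|\le\frac1{200}+\frac1{100}+\frac1{40}
<\frac1{20}$.

\smallskip\noindent\textbf{Step 6: the curve.}
Given a fixed spread family and a trial, Proposition \ref{prop:special}
provides a curve of degree at most $2^{O(k^2)}d^{k-1}$. We say that the
trial \emph{serves} a member $z$ of the family if $z$ succeeds and
$|Eu(z)|\le1/200$. By \eqref{eq:markov}, this has probability at least
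$1/2$.

Let $q$ be the least positive integer with $(q+5)\nu H<2^{q-1}$, so that
$q=O(k^2+k\log d)$. Make $2q$ independent trials, in two groups of $q$.
Apply each trial to $\mathcal X_0$ and, separately, to the family of each
trial in the \emph{other} group. Let $\Gamma$ be the union of the
resulting $2q(q+1)$ curves. Its degree is at most
$2^{O(k^2)}d^{k-1}\log^2d$.

Condition on the trials of one group. Their families and $\mathcal X_0$
are then fixed, and have at most $(q+5)\nu H$ members in all. The $q$
trials of the other group are still independent. So the probability that
some member is served by none of them is at most $(q+5)\nu H2^{-q}<1/2$.
The same holds with the two groups exchanged. Call the members of
$\mathcal X_0$ and of the $2q$ families \emph{starting points}. We can
thus fix an outcome in which every starting point is served by some
trial.

\smallskip\noindent\textbf{Step 7: the chains.}
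Let $z$ be a starting point with $\phi(z)\le a+1/2$. Take a trial which
serves it, with index $\alpha$, and consider the resulting path in
$\Gamma$ from $z$ to a point $s\in S_\alpha$. By \eqref{eq:success} and
\eqref{eq:fine}, $\phi_{M_\alpha}\le\phi(z)+2\gamma'\le a+1$ on this
path. So the path lies in $K$ by \eqref{eq:barrier}. Using
\eqref{eq:fine} again, we get along the path
\begin{equation}\label{eq:path}
\phi\le\phi(z)+3\gamma'\le a+1,\qquad|u-u(z)|\le\tfrac1{50}.
\end{equation}
Hence $s\in S'$ and $|Eu(s)|\le\frac1{200}+\frac1{50}=\frac1{40}$, so $s$
is light. There are three cases.
\begin{enumerate}
\item If $s\notin K_\sigma$, then $s$ is within $\sigma$ of a critical
point of $f$, and we stop.
\item If $s\in K_\sigma$ is not flat, we jump to the starting point
$z'=s^-$. By \eqref{eq:minus}, $\phi(z')\le\phi(s)-4\gamma'$.
\item If $s\in K_\sigma$ is flat, then $|s-c|<2\rho$ for some
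$c\in\Lambda^*$, and we jump to the starting point $z'=z_c$. We have
$|z'-s|\le7\rho$. By \eqref{eq:compare} and \eqref{eq:Dc},
\[
\phi(z')\le f(z')+\gamma\le f(s)-3\gamma\le\phi(s)-2\gamma
\le\phi(s)-4\gamma' .
\]
\end{enumerate}
In cases (2) and (3), the jump has length at most $\sigma$ and
$\phi(z')\le\phi(z)-\gamma'$. We then repeat the procedure from $z'$.
Since $\phi$ is bounded below, case (1) eventually occurs.

Finally let $x\in\cM$. Jump from $x$ to $z_x$. By \eqref{eq:compare} and
\eqref{eq:Bx}, $\phi(z_x)\le f(x)+\sigma-3\gamma\le a+1/2$, so the
procedure can be started at $z_x$. By \eqref{eq:compare} and
\eqref{eq:path}, on all the paths that it uses we have
\[
f\le\phi+\gamma\le\phi(z_x)+3\gamma'+\gamma\le f(x)+\sigma .
\]
Subdividing these paths gives the required chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
Let $n=\#\cM\ge1$ and let $\sigma>0$ be small. Apply Lemma
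\ref{lem:halve} until at most $4\nu H_d$ points remain, and then apply
Proposition \ref{prop:close}. The degree bounds in the halving steps
decrease geometrically. So the union of all the curves has degree at most
$2^{O(k^2)}(d^{k-1}\log^2d+n^{1-1/k})$, independently of $\sigma$.

Put $\sigma'=(1+\log_2n)\sigma$. By concatenation, each $x\in\cM$ starts
a descending $\sigma'$-chain near this union, which ends within $\sigma$
of a critical point. Let $\sigma\to0$ and apply Lemma \ref{lem:limit}.
The limit of the chains from $x$ is connected, lies in $\{f\le f(x)\}$,
and contains both $x$ and a critical point.
\end{proof}

\section{Main result}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part a) is the case $\delta=0$ of b). Suppose first that $\R=\RR$. Let
$W\subset Z$ be the silhouette given by Lemma \ref{lem:silhouette}. Let
$\cN$ consist of $\cM_0$ and one point of each connected component of
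$W$, so that $\#\cN\le\delta+(O(d))^k$. Theorem \ref{thm:descent} and
Proposition \ref{prop:connectivity} give a curve $\Gamma\supset\cN$ of
degree at most
\[
2^{O(k^2)}\bigl(d^{k-1}\log^2d+\delta^{1-1/k}\bigr).
\]

Let $T$ be the union of $W$ and of the components of $\Gamma\cap Z$ which
meet $\cN$. This s-a set contains $\cM_0$ and has the required degree. It
satisfies $\RM_2$ because $W$ does, and so it meets every component $C$
of $Z$. Each point of $T\cap C$ is connected inside $T\cap C$ to a point
of $\cN\cap C$. All the points of $\cN\cap C$ lie in one component of
$\Gamma\cap Z$. Hence $T$ satisfies $\RM_1$.

For a general real closed field, fix $k,d,\delta$, and let $\Delta$ be
the bound just proved. Consider the following statement.
\begin{quote}
For every $Q$ of degree at most $d$ and every set $\cM_0$ of $\delta$
points of its zero set $Z$, there is a curve $\Gamma$ of degree at most
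$\Delta$ such that some union of s-a connected components of
$\Gamma\cap Z$ is a roadmap for $(Z,\cM_0)$.
\end{quote}
It is true over $\RR$: take a curve $\Gamma$ containing $T$, and the
components of $\Gamma\cap Z$ which meet $T$.

Through their Chow forms, the curves of degree at most $\Delta$ are the
members of a s-a family defined over $\mathbb Q$. By cylindrical
decomposition \cite[Chapter 5]{BPR}, the s-a connected components of the
members of any s-a family defined over $\mathbb Q$ are described by
finitely many formulas, valid over every real closed field. We apply this
to the families $Z$, $Z_x$ and $\Gamma\cap Z$. The statement is then a
first order sentence, and it holds over $\R$ by the Tarski--Seidenberg
principle \cite[Theorem 2.80]{BPR}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:path}]
Take a roadmap through the two points, of degree at most $\Delta$, and an
injective s-a path in it joining them. For each $i$, all but finitely
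many hyperplanes $X_i=x$ meet the path in at most $\Delta$ points. So if
the path lies in the unit ball of $\RR^k$, each coordinate has total
variation at most $2\Delta$, and the length is at most $2k\Delta$.
\end{proof}

It remains to show that the exponents are optimal.

\begin{proposition}\label{prop:lower}
\begin{enumerate}
\item[a)] Some polynomial of degree at most $d$ has an infinite connected
zero set in $\RR^k$, every infinite subset of which has degree at least
$\lfloor d/2\rfloor^{k-1}$.
\item[b)] Let $Q=0$ and $\cM_0=\{1,\dots,n\}^k$, with $n\ge2$. Every
roadmap for $(\RR^k,\cM_0)$ has degree at least $n^{k-1}/(2k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) Let $m=\lfloor d/2\rfloor$ and $Q=\sum_{i<k}(X_{i+1}-X_i^m)^2$. The
zero set is the real part of the irreducible curve
$t\mapsto(t,t^m,\dots,t^{m^{k-1}})$, which has degree $m^{k-1}$. Every
infinite subset is Zariski dense in this curve.

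b) Let the roadmap lie on a curve of degree at most $\Delta$. Choose
$t\in(0,1/2)$ so that none of the $2kn$ hyperplanes $X_i=j\pm t$,
$1\le j\le n$, contains an irreducible component of the curve. The
roadmap is connected, so it meets the boundary of the cube of side $2t$
centered at each point of $\cM_0$. These $n^k$ boundaries are disjoint
and lie in the union of the hyperplanes. Hence $n^k\le2kn\Delta$.
\end{proof}

\section{Appendix: limits of curves and the silhouette}
\label{sec:appendix}

\begin{lemma}\label{lem:limit}
Let $\Gamma_n\subset\RR^k$ be curves of degree at most $\Delta$. After
passing to a subsequence, there is a curve $\Gamma$ of degree at most
$\Delta$ which contains every limit of points $z_n\in\Gamma_n$.

Suppose further that $\sigma_n\to0$, and that we are given finitely many
sequences of $\sigma_n$-chains near $\Gamma_n$, all in a fixed compact
set. Along a further subsequence, each sequence of chains converges in
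the Hausdorff metric to a compact connected subset of $\Gamma$.
\end{lemma}

\begin{proof}
The effective $1$-cycles of degree at most $\Delta$ in
$\mathbb P^k(\mathbb C)$ form a projective algebraic set, the Chow
variety, and the condition that a point lie on a cycle is closed
\cite[Chapters 3 and 4]{GKZ}. Take a convergent subsequence of the cycles
defining the $\Gamma_n$, and let $\Gamma$ be the set of real affine
points of the limit cycle.

The non-empty compact subsets of a compact set form a compact space for
the Hausdorff metric, so the chains converge along a subsequence. Their
limits lie in $\Gamma$. If a limit were the union of two disjoint
non-empty compact sets, the chains would contain a step of length bounded
away from zero, which is impossible.
\end{proof}

The next lemma is a variant of the classical construction of the
silhouette by deformation \cite[Chapter 15]{BPR}.

\begin{lemma}\label{lem:silhouette}
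Let $Z\subset\RR^k$ be the zero set of $Q$, with $\deg Q\le d$. There is
a s-a set $W\subset Z$, of degree at most $(2d+1)^{k-1}$ and with
$(O(d))^k$ connected components, which meets every connected component of
every fiber $Z_x$.
\end{lemma}

\begin{proof}
For $t>0$, let $W_t$ be the set defined by
\[
\frac{\partial}{\partial X_i}(Q^2+t^2G)=0\quad(2\le i\le k),\qquad
Q^2\le t .
\]
Let $W$ be the set of limit points of $W_t$ as $t\to0$. It is a s-a
subset of $Z$. By the curve selection lemma, each of its points is the
limit of points $z(t)\in W_t$ defined for all small $t$.

The forms of highest degree of the $k-1$ equations are non-zero multiples
of $X_2^{2d+1},\dots,X_k^{2d+1}$. So the equations define a complex curve
of degree at most $(2d+1)^{k-1}$, and Lemma \ref{lem:limit} bounds the
degree of $W$.

Take points $z_1,\dots,z_n$ in distinct components of $W$, and a closed
ball $B$ containing them in its interior. For small $t$, the points
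$z_i(t)$ lie in distinct components of $W_t\cap B$. Otherwise a Hausdorff
limit of such components would be a connected subset of $W$ containing
two of the $z_i$. Summing the squares of the equations, we can define
$W_t\cap B$ by three weak inequalities of degree $O(d)$. So
$n\le(O(d))^k$ by Milnor's bound \cite{Mil}.

Finally let $C$ be a component of $Z_x$. Let $C_0$ be the non-empty
compact set on which $G|_C$ attains its minimum $g$. Choose a compact
neighborhood $U$ of $C_0$ in the hyperplane $X_1=x$ with
$U\cap Z_x\subset C$, and let $z_t$ minimize $Q^2+t^2G$ on $U$. Then
$Q(z_t)^2\le t^2g$ and $G(z_t)\le g$, so every limit point of $z_t$ as
$t\to0$ lies in $C_0$. For small $t$, the point $z_t$ is therefore
interior to $U$ and belongs to $W_t$. Hence $W$ meets $C_0$.
\end{proof}

\end{document}
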